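# The infinitely edge-connected graphs up to strong immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knappe and Kurkofka proved that the halved Farey graph is the least infinitely edge-connected graph under strong immersion. We determine the whole order on the countable infinitely edge-connected graphs. Each such graph is equivalent to exactly one member of an explicit list, consisting of $K^{\aleph_0}$ and graphs built from finite objects called reduced patterns. Immersion between these graphs is decided by a finite criterion. We also characterise all graphs with no strong immersion of $K^{\aleph_0}$, and show that the shortest list of unavoidable infinitely edge-connected topological minors has size exactly $2^{\aleph_0}$.

## 1. Introduction

Graphs are simple; multigraphs occur only as auxiliary objects. A graph is *infinitely edge-connected* if it has at least two vertices and stays connected after deleting any finite set of edges.

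An *immersion* of $H$ in $G$ is always strong. It consists of an injection $\alpha\colon V(H)\to V(G)$ and edge-disjoint $\alpha u$–$\alpha v$ paths, one for each edge $uv$, with no inner vertex among the *branch vertices* $\alpha V(H)$. We then write $H\preceq G$. Two graphs are *equivalent* if each is immersed in the other.

The *halved Farey graph* $\breve F$ has the dyadic rationals in $[0,1]$ as vertices. Its edges of *level* $n\ge0$ join consecutive multiples of $2^{-n}$. The *Farey graph* $F$ consists of two copies of $\breve F$ glued along the edge $01$.

### Previous results

Knappe and Kurkofka [3] proved the following.

- Every infinitely edge-connected graph contains $\breve F$ as an immersion.
- The graphs $\breve F$, $F$ and $K^{\aleph_0}$ are pairwise inequivalent.
- No countable set of infinitely edge-connected graphs contains a topological minor of every infinitely edge-connected graph.

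To my knowledge these are the best results on these two orders for this class. For the minor relation, Kurkofka [4] found the two unavoidable infinitely edge-connected graphs, and Pitz, Real and Schaut [7] recently settled uncountable edge-connectivity. For finite graphs, Marx and Wollan [5] and Dvořák and Wollan [2] proved approximate structure theorems for excluding a strong clique immersion.

### Layouts and patterns

For a finite set $S\subseteq V(G)$ and $u,v\notin S$, write $u\sim_S v$ if no finite set of edges separates $u$ from $v$ in $G-S$. This is an equivalence relation. Its classes are the *$S$-classes*, and the $\emptyset$-classes are the *edge-blocks* of $G$.

A *layout* of a set $B\subseteq V(G)$ identifies $B$ with a set of points of a finite multigraph $\Gamma$, viewed as a topological space, so that for all finite $S\subseteq B$ and $u,v\in B\setminus S$,
$$u\sim_S v\iff u\text{ and }v\text{ lie in the same component of }\Gamma\setminus S.$$

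A *pattern* $P$ consists of the following finite data.

1. A non-empty multigraph without isolated vertices, with loops allowed. Its vertices are *hubs* and its edges are *lines*. Each line is an open arc with two *ends* (half-edges).
2. A set $R(P)$ of *pins*. Each pin $x$ is *attached* to a non-empty set $N(x)$ of hubs. The space $|P|$ is obtained by joining each pin $x$ to each hub in $N(x)$ by an arc, called a *link*. We require $|P|$ to be connected.
3. A multiset of *chords*, as follows. The *parts* of $P$ are the components of $|P|\setminus R(P)$, and its *nodes* are its parts and pins. Two nodes are *close* if they are equal, or are a part and a pin attached to it, or are two pins attached to a common part. A chord joins two nodes that are not close. Two pins are joined by at most one chord.

A graph $G$ *has pattern* $P$ if $V(G)$ can be identified with a subset of $|P|$, consisting of all pins and a countable dense subset of each line, so that:

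- **(P1)** this is a layout of $V(G)$;
- **(P2)** between any two nodes that are not close, $G$ has exactly as many edges as $P$ has chords.

By (P1), such a graph is infinitely edge-connected.

The *degree* of a hub is the number of ends at it plus the number of pins attached to it. There are two patterns with one line and no pins, the *arc* and the *circle*. A pattern is *reduced* if it is the circle or has no hub of degree 2.

### New results

**Theorem 1 (Classification).**

**(a)** An infinitely edge-connected graph $G$ satisfies $K^{\aleph_0}\not\preceq G$ if and only if it has a pattern. Every pattern $P$ is the pattern of an explicit graph $G_P$.

**(b)** If $H$ has pattern $P$ and $G$ has pattern $Q$, then $H\preceq G$ if and only if $P$ has a *model* in $Q$. This is a decidable condition, defined in Section 4.

**(c)** Every countable infinitely edge-connected graph is equivalent to exactly one of the graphs $K^{\aleph_0}$ and $G_P$, where $P$ ranges over the isomorphism types of reduced patterns.

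The graph $\breve F$ corresponds to the arc and $F$ to the circle. The reduced patterns without pins correspond to the homeomorphism types of finite connected multigraphs with at least one edge.

Part (a) rests on a theorem about arbitrary graphs.

**Theorem 2.** Let $B$ be a non-empty subset of an edge-block of a graph $G$. Exactly one of the following holds:

1. $K^{\aleph_0}$ is immersed in $G$ with all branch vertices in $B$;
2. $B$ is countable and has a layout.

Thus $K^{\aleph_0}\not\preceq G$ if and only if every edge-block of $G$ is countable and has a layout.

Call $G$ *$k$-robust* if $G-S$ is infinitely edge-connected whenever $|S|<k$. Let $\breve F^+$ be $\breve F$ with one new vertex joined to all neighbours of $0$.

**Corollary 3.**

1. Up to equivalence there is a unique $k$-robust graph immersed in every $k$-robust graph. It is $\breve F$ for $k=1$, the Farey graph for $k=2$, and $K^{\aleph_0}$ for $k\ge3$.
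2. Every infinitely edge-connected graph not equivalent to $\breve F$ contains $F$ or $\breve F^+$ as an immersion. These two graphs are incomparable, and neither is immersed in $\breve F$.
3. The countable infinitely edge-connected graphs form exactly $\aleph_0$ equivalence classes, with no infinite strictly descending chain.
4. For any sequence $G_1,G_2,\dots$ of countable infinitely edge-connected graphs there are $i<j$ and a finite set $E'$ of edges with $G_i-E'\preceq G_j$.

The case $k=1$ of item 1 is the main theorem of [3], which our proofs do not use. We leave open whether one can take $E'=\emptyset$ in item 4.

Finally, we make the result of [3] on topological minors sharp.

**Theorem 4.** There are $2^{\aleph_0}$ outerplanar infinitely edge-connected graphs no two of which have a common infinitely edge-connected topological minor. Hence the least size of a set of infinitely edge-connected graphs containing a topological minor of every infinitely edge-connected graph is $2^{\aleph_0}$.

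**Sources of ideas.** The auxiliary graph $T(S)$ in Section 2, and the use of its trees with many leaves, adapt ideas from the finite theory [1, 2, 5]. Theorem 2 is analogous to Nadler's theorem [6] that a metric continuum disconnected by every countably infinite subset is a finite graph. The graphs in Theorem 4 are generalised halved Farey graphs in the sense of [3].

## 2. Excluding the infinite clique

We write $S+a$ for $S\cup\{a\}$ and $S-a$ for $S\setminus\{a\}$. Two facts are used throughout.

- A finite edge set separating two vertices in $G-S$ separates their entire $S$-classes. In particular, only finitely many edges join two given distinct $S$-classes.
- If $\alpha$ is an immersion of $H$ in $G$ and $u\sim_Sv$ in $H$, then $\alpha u\sim_{\alpha S}\alpha v$ in $G$. Indeed, a finite edge set of $G$ meets only finitely many paths of the immersion.

For finite $S\subseteq V(G)$, let $T(S)$ be the graph on $S$ in which distinct $u,v$ are adjacent if $u\sim_{S-u-v}v$.

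**Lemma 2.1.** Let $S\subseteq S'$ be finite and $u,v\in S'\setminus S$. Then $u\sim_Sv$ if and only if $T(S')-S$ contains a $u$–$v$ path.

*Proof.* The ends of an edge of $T(S')-S$ are $\sim_S$-equivalent, which gives one direction. Conversely, for each non-adjacent pair $s,t$ in $T(S')$, choose a finite edge set separating them in $G-(S'-s-t)$. If $u\sim_Sv$, some $u$–$v$ path in $G-S$ avoids all these edges. Its successive vertices in $S'$ form a path in $T(S')-S$. ∎

**Proof of Theorem 2.** Suppose both alternatives hold. Then four branch vertices $a<b<c<d$ lie on one open edge of the layout. The immersion gives $b\sim_{\{a,c\}}d$, which the layout forbids.

To show that one alternative holds, fix $r\in B$. Call a finite set $S\subseteq B-r$ *free* if $s\sim_{S-s}r$ for all $s\in S$. Subsets of free sets are free. Call $S$ *extendable* if it lies in arbitrarily large free sets.

*Claim. If $S$ is extendable and $S+a+b$ is free, for distinct $a,b\notin S$, then $S+a$ or $S+b$ is extendable.*

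Take a free set $S\cup A$ with $|A|=3n$ and $A$ disjoint from $S+a+b$. We work in $T(S\cup A\cup\{r,a,b\})$, using Lemma 2.1.

For each $v\in A$ take a $v$–$r$ path avoiding $(S\cup A)-v$, and let $P_v$ be its initial segment up to its first vertex in $\{r,a,b\}$. There is a set $A'\subseteq A$ of size $n$ whose paths all end at the same vertex $z$. Choose $c\in\{a,b\}-z$. The paths $P_v$ with $v\in A'$ avoid $S+c$.

Since $S+a+b$ is free, $z\sim_{S+c}r$. Hence each $s\in S+c+r$ has a path to $z$ avoiding $(S+c)-s$. If this path meets $A'$, mark its first vertex $v$ in $A'$ and continue from $v$ along $P_v$ instead.

Let $A''$ be the set of unmarked vertices of $A'$, and put $X=(S+c)\cup A''$. Every $s\in X+r$ now has a walk to $z$ avoiding $X-s$. So $X$ is free, and $|A''|\ge n-|S|-2$. The same $c$ occurs for infinitely many $n$, which proves the claim.

*Case 1: $\emptyset$ is extendable.* By the claim there is an infinite set $U\subseteq B$ all of whose finite subsets are free. Suppose we have immersed a clique with branch vertices $u_1,\dots,u_n\in U$. Choose a new vertex $u\in U$ on none of its paths, and let $S=\{u_1,\dots,u_n,u\}$. Both $u$ and $u_i$ are $\sim_{S-u-u_i}$-equivalent to $r$. So we can join $u$ to each $u_i$ in turn, avoiding the other branch vertices and all edges used before. Continuing gives alternative 1.

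*Case 2: for some $k\ge1$, all free sets have size at most $k$.* Let $S\subseteq B$ be finite with $r\in S$. By Lemma 2.1, $T(S)$ is connected, and the leaves other than $r$ of any spanning tree form a free set. So every spanning tree has at most $k+1$ leaves.

Every forest in $T(S)$ extends to a spanning tree. Therefore $T(S)$ has maximum degree at most $k+1$ and does not contain $k$ disjoint copies of $K_{1,3}$. Vertices of degree at least 3 at pairwise distance at least 3 are centres of disjoint copies of $K_{1,3}$. So the number of vertices of degree at least 3 is bounded in terms of $k$.

The graphs $T(S)$ thus have only finitely many homeomorphism types. By Lemma 2.1, the inclusion of $S$ in $T(S)$ is a layout. Layouts restrict to subsets, so a single multigraph $\Gamma$ admits layouts of all finite subsets of $B$. Otherwise, the union of $\{r\}$ and one counterexample for each type would have a layout in none of these types.

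Whether an injection into $\Gamma$ is a layout depends only on its *arrangement*: the vertex or open edge containing each element, and the order of the elements along each edge. A finite set has finitely many arrangements. By compactness, $B$ has an arrangement whose finite restrictions all come from layouts. Countable linear orders embed in an open interval, so it remains to prove that $B$ is countable.

Suppose that an uncountable set $L\subseteq B$ is assigned to one edge. In a rooted spanning tree of the component of $G$ containing $B$, the paths from the root to $L$ form an uncountable tree. This tree has a vertex of uncountable degree. So $G$ contains a subdivided star with an uncountable set $L'\subseteq L$ of leaves.

On the linear order $L'$, having finitely many elements in between is an equivalence relation with countable classes. Choose $a<b<c$ in three different classes. The leaves in $(a,b)$ lie in one $\{a,b,c\}$-class, and those in $(b,c)$ lie in another. But the star contains infinitely many edge-disjoint paths between these two sets that avoid $a,b,c$. This is a contradiction. ∎

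## 3. From layouts to patterns

Suppose that $V(G)$ is a subset of a finite multigraph $\Gamma$, and let $S\subseteq V(G)$ be finite.

A *cell* of $S$ is a component of $\Gamma\setminus S$ containing a vertex of $G$. A vertex $s\in S$ *borders* a cell if it lies in its closure. An edge of $G$ is *easy* for $S$ if its endvertices lie in one cell, or if one of them borders the cell containing the other. All other edges are *hard*. Consider these conditions:

- **(C1)** Vertices in the same cell are $\sim_S$-equivalent.
- **(C2)** Only finitely many edges are hard.
- **(C3)** Each $s\in S$ has infinitely many neighbours in each cell it borders.

Now suppose that $\Gamma=|P|$ and that $V(G)$ consists of the pins and a countable dense subset of each line. Call $S$ *admissible* if it contains all pins and meets every line. Then every component of $|P|\setminus S$ is a cell. It is either an interval between consecutive points of $S$ on a line, or a *hub cell* containing exactly one hub.

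**Lemma 3.1.** In any layout of $V(G)$, conditions (C1)–(C3) hold for every finite $S$. Conversely, in the setting $\Gamma=|P|$ above, if they hold for all admissible $S$, then (P1) holds.

*Proof.* In a layout, (C1) is immediate. There are finitely many cells, and finitely many edges between any two of them. If $s$ does not border a cell $K$, then $K$ is also a cell of $S-s$, so $s$ sends only finitely many edges to $K$. This gives (C2).

If $s$ borders $K$, then $s$ is $\sim_{S-s}$-equivalent to the vertices in $K$. So infinitely many edges of $G-(S-s)$ leave $K$. By (C2), all but finitely many of them end at $s$. This gives (C3).

For the converse let $S'$ be admissible. If two vertices of $S'$ border a common cell, they are adjacent in $T(S')$ by (C1) and (C3). If they are adjacent in $T(S')$, then by (C2) they are joined by a path of easy edges with no inner vertex in $S'$. So they border a common cell.

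Thus, for $S\subseteq S'$, two vertices of $S'\setminus S$ are connected in $T(S')-S$ exactly when they are connected in $|P|\setminus S$. Every finite vertex set lies in an admissible one, so Lemma 2.1 gives (P1). ∎

**Proof of Theorem 1(a).** A graph with a pattern has no immersion of $K^{\aleph_0}$, by Theorem 2. Conversely, let $G$ be infinitely edge-connected with $K^{\aleph_0}\not\preceq G$. By Theorem 2, $V(G)$ is countable and has a layout in some $\Gamma$.

Let $L$ be the ordered set of vertices on an open edge of $\Gamma$. If $a'<a<b<b'$ lie in $L$, then some vertex lies between $a$ and $b$. Otherwise every edge of $G-\{a',b'\}$ leaving $(a',a]$ would be hard for $\{a',a,b,b'\}$. By (C2), this contradicts $a\sim_{\{a',b'\}}b$.

Delete the least and greatest elements of $L$, where they exist, and do this once more. What remains is empty or a countable dense order without endpoints. Hence $V(G)$ is the disjoint union of a finite set $R$ and sets $L_1,\dots,L_m$ of order type $\mathbb Q$ on distinct edges of $\Gamma$. Here $m\ge1$, as $G$ is infinite.

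Only the arrangement matters. So we may assume that $L_i$ is dense in an open interval $J_i$ whose closure lies in its open edge and avoids $R$. Define $P$ as follows:

- its lines are the $J_i$, and its pins are the elements of $R$;
- its hubs are the components of $\Gamma\setminus(R\cup\bigcup_i J_i)$ that contain an endpoint of some $J_i$;
- a pin is attached to those hubs whose closure contains it.

For admissible $S$, the cells in $\Gamma$ and in $|P|$ contain the same vertices and are bordered by the same vertices. So (C1)–(C3) hold in $|P|$. Each pin has infinite degree in $G$, so it is attached to some hub by (C2). The proof of Lemma 3.1 did not use connectedness of $|P|$. It gives (P1), and hence $|P|$ is connected.

Edges between nodes that are not close are hard, so there are finitely many of them. We take these as the chords. Then $G$ has pattern $P$.

*Construction of $G_P$.* Put a copy of $\breve F-\{0,1\}$ on each line, identifying the line with $(0,1)$. For an end $\varepsilon$ and $n\ge2$, let $\varepsilon_n$ be the vertex at distance $2^{-n}$ from that end. Add the following edges:

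- all edges $\varepsilon_n\varepsilon'_n$, where $\varepsilon,\varepsilon'$ are distinct ends at one hub;
- all edges $x\varepsilon_n$, where $x$ is a pin attached to the hub of $\varepsilon$;
- for each chord, one new edge between its two nodes.

Condition (P2) is clear. Two vertices on a line are joined by a monotone path of level-$n$ edges for every large $n$. Together with the first kind of added edges, this gives (C1). Only finitely many edges of $\breve F$ pass over any vertex, and all but finitely many added edges are easy for a given admissible set. This gives (C2). Condition (C3) is immediate, so Lemma 3.1 gives (P1). ∎

## 4. The immersion criterion

A *model* of $P$ in $Q$ begins with a choice of pairwise disjoint *objects* in $|Q|$:

- for each line $e$ of $P$, a non-degenerate closed interval $I_e$ inside a line of $Q$, whose two endpoints are labelled $p(\varepsilon),p(\varepsilon')$ by the two ends of $e$;
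- for each pin $x$ of $P$, a point $p(x)$ that is a pin of $Q$ or lies on a line of $Q$.

Let $\Omega$ be $|Q|$ minus the interiors of the $I_e$ and the points $p(x)$. We require:

- **(M1)** For each hub $h$ of $P$, some component $C_h$ of $\Omega$ contains $p(\varepsilon)$ for all ends $\varepsilon$ at $h$, and has $p(x)$ in its closure for all pins $x$ attached to $h$. The $C_h$ need not be distinct.

Let $Z$ be the set of pins of $Q$ of the form $p(x)$. Call the components of $|Q|\setminus Z$ *zones*. Define a multigraph $Q_Z$ whose vertices are the zones and the elements of $Z$. Each chord of $Q$ gives one edge, between the vertices containing its nodes. In addition, each $z\in Z$ is joined by $\aleph_0$ parallel *thick* edges to each zone whose closure contains $z$.

Each node $X$ of $P$ determines a vertex $\hat X$ of $Q_Z$. For a pin $X$, it is the vertex containing $p(X)$. For a part $X$, it is the zone containing all $I_e$ and $C_h$ with $e,h$ in $X$, which exists by (M1). We also require:

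- **(M2)** There are edge-disjoint paths in $Q_Z$ with no inner vertex in $Z$, one from $\hat X$ to $\hat Y$ for each chord $XY$ of $P$. Trivial paths are allowed.

The objects have only finitely many arrangements, and each thick multiplicity can be capped at the number of chords of $P$. So the existence of a model is decidable. Every pattern has a model in itself: take $I_e\subseteq e$ and $p(x)=x$.

**Observation 4.1.** Let $G$ have pattern $Q$. Identifying the vertices in each zone turns $G$ into $Q_Z$, up to loops and edges of $G$ between close pins in $Z$. Two such pins are joined in $Q_Z$ by a thick path through a zone.

*Proof.* By (C3) for the set $Z$, the graph $G$ has infinitely many edges wherever $Q_Z$ has thick edges. Suppose that two close nodes of $Q$ lie in different vertices of $Q_Z$. Then these vertices are joined by thick edges, or are two pins in $Z$ attached to a common part. In all other cases (P2) applies. ∎

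### Proof of Theorem 1(b): an immersion gives a model

Let $\alpha$ be an immersion of $H$ in $G$. Let $S\subseteq V(H)$ consist of all pins and $n$ vertices on each line, with $n$ large.

Call a point of $\alpha S$ *inner* if it lies on a line of $Q$ between two other points of $\alpha S$. The number of points that are not inner is bounded in terms of $Q$. So each line $e$ of $P$ contains four consecutive points $a'<a<b<b'$ of $S$ such that $\alpha a$ and $\alpha b$ are inner.

The map $\alpha$ sends edges of $T(S)$ to edges of $T(\alpha S)$. By (P1), the only neighbours of an inner point in $T(\alpha S)$ are the two points next to it on its line. Hence $\alpha a',\alpha a,\alpha b,\alpha b'$ are consecutive points of $\alpha S$ on a line of $Q$.

Let $I_e$ be the interval from $\alpha a$ to $\alpha b$. For the end $\varepsilon$ of $e$ on the side of $a'$, put $p(\varepsilon)=\alpha a$ and $w_\varepsilon=a'$. Treat the other end symmetrically. Put $p(x)=\alpha x$ for each pin $x$. These objects are pairwise disjoint.

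Let $W$ consist of the pins and the chosen points $a,b$ of all lines. Fix a hub $h$ of $P$. The points $w_\varepsilon$ for the ends $\varepsilon$ at $h$ are $\sim_W$-equivalent. So their images lie in one component $C$ of $|Q|\setminus\alpha W$. This component is not the interior of any $I_e$, so it lies in a component $C_h$ of $\Omega$. The set $C_h$ contains the corresponding points $p(\varepsilon)$.

If $x$ is attached to $h$, then $x\sim_{W-x}w_\varepsilon$ for an end $\varepsilon$ at $h$. Applying $\alpha$ shows that $\alpha x$ lies in the closure of $C$. This proves (M1).

The vertices of a part $X$ are $\sim_{R(P)}$-equivalent, and $Z\subseteq\alpha R(P)$. So their images are $\sim_Z$-equivalent and lie in $\hat X$. By (P2), the chords of $P$ correspond to distinct edges of $H$. The paths of these edges are edge-disjoint and have no inner vertex in $Z$. Observation 4.1 now gives (M2).

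### Proof of Theorem 1(b): a model gives an immersion

We route each finite batch of edges first, and then choose the new branch vertices off these routes. Every path added below is chosen to avoid the finitely many edges already used. This is possible whenever its ends are $\sim_X$-equivalent, where $X$ is the vertex set to be avoided.

*Preparation.* Moving objects slightly, assume that every $p(x)$ is a vertex of $G$. For each hub $h$ of $P$ fix a vertex $q_h\in C_h$ outside all objects.

Let $S_0$ consist of the pins of $P$ and one vertex $s_e$ of $H$ on each line $e$. Let $J_{s_e}$ be the interior of $I_e$, and choose a vertex $p(s_e)$ in it. For each pin $x$ with $p(x)\notin Z$, choose a small open interval $J_x$ around $p(x)$ on its line. Choose these intervals pairwise disjoint, avoiding the other objects and all $q_h$. Moving the points $p(x)$ within their intervals preserves the model, the vertices $\hat X$, and the conditions $q_h\in C_h$.

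*States.* A *state* consists of a finite set $S$ with $S_0\subseteq S\subseteq V(H)$ and the following data.

1. An injection $\alpha\colon S\to V(G)$. For a pin $x$, we have $\alpha x=p(x)$ if $p(x)\in Z$, and $\alpha x\in J_x$ otherwise. The points of $S$ on a line $e$ are mapped monotonically into the interior of $I_e$, in the direction given by the labels of its endpoints.
2. A *port* $q(K)\in V(G)$ for each cell $K$ of $S$. The hub cell of $h$ has port $q_h$. The port of an interval $(s,s')$ lies strictly between $\alpha s$ and $\alpha s'$. For $u\in V(H)$, put $q(u)=\alpha u$ if $u\in S$, and $q(u)=q(K)$ if $u\in K$.
3. Edge-disjoint trails $W_{uv}$, possibly trivial, one for each edge $uv$ of $H$ that is hard for $S$. The trail $W_{uv}$ joins $q(u)$ to $q(v)$ and avoids $\alpha(S\setminus\{u,v\})$.

By (M1) and (P1), items 1 and 2 imply
$$\alpha s\sim_{\alpha(S-s)}q(K)\qquad\text{whenever $s$ borders $K$.}\tag{$*$}$$

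*The initial state.* All cells of $S_0$ are hub cells. Put $q'(u)=p(u)$ for $u\in S_0$, and $q'(u)=q_h$ for $u$ in the cell of $h$. If $u$ lies in the node $X$, then $q'(u)$ lies in $\hat X$.

Consider a hard edge $uv$ with endvertices in nodes $X,Y$. If these nodes are not close, the edge corresponds to a chord, and we take its path from (M2). If they are close, (M1) gives a path from $\hat X$ to $\hat Y$ of at most two thick edges, with no inner vertex in $Z$. There are finitely many hard edges, so all these paths can be chosen edge-disjoint.

By Observation 4.1, regard their edges as edges of $G$. The vertices in a zone are $\sim_Z$-equivalent. So we can join up these edges by paths in $G-Z$ to get edge-disjoint $q'(u)$–$q'(v)$ trails that meet $Z$ at most in their ends.

For $s\in S_0$ with $p(s)\in Z$, put $\alpha s=p(s)$. For all other $s\in S_0$, choose a vertex $\alpha s\in J_s$ on none of the trails. For these $s$ we have $p(s)\sim_{\alpha(S_0-s)}\alpha s$. So the trail of each hard edge at $s$ can be extended from $p(s)$ to $\alpha s$, avoiding $\alpha(S_0-s)$. This is a state on $S_0$.

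*Adding a vertex.* Take a state on $S$ and a vertex $w\notin S$, lying on a line $e$ and in a cell $K$. Removing $w$ splits $K$ into two cells $K_1,K_2$ of $S+w$. Edges that are hard for $S$ remain hard for $S+w$.

Let $J\subseteq I_e$ be the open interval of positions for $\alpha w$ allowed by item 1. All vertices in $J$ are $\sim_{\alpha S}$-equivalent to $q(K)$. Choose two distinct vertices $q_1,q_2\in J$, with $q_i$ on the side corresponding to $K_i$. If $K_i$ is an interval, give it the port $q_i$. If it is a hub cell, give it the port $q(K)$. The other cells keep their ports. Now perform four steps.

1. Each newly hard edge either has both endvertices in $K$, or joins $K$ to some $s\in S$ bordering $K$. In the first case give it the trivial trail at $q(K)$. In the second give it an $\alpha s$–$q(K)$ path avoiding $\alpha(S-s)$, using $(*)$.
2. For each edge hard for $S+w$ and each of its endvertices lying in some $K_i$, extend the corresponding end of its trail from $q(K)$ to $q(K_i)$ in $G-\alpha S$.
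3. Choose a vertex $\alpha w$ strictly between $q_1$ and $q_2$, on none of the trails.
4. For each hard edge at $w$, extend the corresponding end of its trail from $q(K)$ to $\alpha w$ in $G-\alpha S$.

The result is a state on $S+w$.

*The limit.* Add the countably many vertices of $H$ one at a time. Once both endvertices of an edge $uv$ lie in $S$, the edge is hard and its trail never changes again. This trail joins $\alpha u$ to $\alpha v$ and avoids all other branch vertices, including those chosen later. Taking a path inside each trail gives an immersion of $H$ in $G$. ∎

## 5. Normal forms

**Lemma 5.1.** Every graph with a pattern is equivalent to $G_P$ for some reduced pattern $P$.

*Proof.* By Theorem 1(b), graphs with the same pattern are equivalent. Suppose that $P$ is not reduced, and let $h$ be a hub of degree 2. We find a pattern $P'$ with fewer lines and pins in total such that $G_P$ and $G_{P'}$ are equivalent.

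If $h$ has two ends, they belong to different lines, since $P$ is connected and is not the circle. Merge these lines to obtain $P'$. Then $G_P$ also has pattern $P'$.

Otherwise $h$ has one end $\varepsilon$, of a line $e$, and one attached pin $x$. Form $P'$ by deleting $x$ and identifying the hubs in $N(x)$ to one hub $h^*$. Each node $X$ of $P$ gives a node $X'$ of $P'$, where $x$ gives the part containing $h^*$. A chord $XY$ becomes a chord $X'Y'$ if these nodes are not close, and is discarded otherwise.

For a model of $P'$ in $P$, put each interval in its own line and fix every pin of $P'$. The hubs in $N(x)$ lie in one component of $\Omega$, so (M1) holds. Route each chord along the chord it came from.

For a model of $P$ in $P'$, again put each interval in its own line and fix all pins other than $x$. Put $p(x)$ on $e$, between $p(\varepsilon)$ and the end $\varepsilon$. Let $C_h$ be the interval between $p(\varepsilon)$ and $p(x)$. Every other hub uses the component of $\Omega$ containing its image in $P'$. Then (M1) holds and $\hat X=X'$. Route retained chords along themselves and discarded chords along thick or trivial paths.

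Theorem 1(b) gives the equivalence. ∎

Call an end *branching* if its hub has degree at least 3. For a reduced pattern put
$$\iota(P)=(b,\ c,\ r,\ -v,\ \ell,\ m,\ -\pi).$$
Here $b$ counts the branching ends, and $c$ counts the lines with two branching ends. The numbers $r,v,\ell,m$ count the pins, hubs, links and chords. Finally, $\pi$ counts the incidences between chords and pins.

**Lemma 5.2.** Let $P,Q$ be reduced and let $P$ have a model in $Q$. Then $\iota(P)\le\iota(Q)$ lexicographically, and equality implies $P\cong Q$.

*Proof.* In a reduced pattern, every hub with an attached pin has degree at least 3. So a component of $\Omega$ containing no hub of degree at least 3 is an interval, with at most two boundary points in $|Q|$. The points $p(\varepsilon)$ and $p(x)$ belonging to a hub $h$ are distinct boundary points of $C_h$. Therefore:

$(\dagger)$ *If $h$ has degree at least 3, then $C_h$ contains a hub of $Q$ of degree at least 3.*

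We compare the coordinates in order, assuming at each stage that the earlier ones agree.

*Branching ends.* Let $\varepsilon$ be a branching end of a line $e$, and let $f$ be the line of $Q$ containing $I_e$. Move along $f$ from $p(\varepsilon)$ away from $I_e$. By $(\dagger)$, we meet no other object and arrive at a branching end $\sigma(\varepsilon)$ of $f$. Among all points of objects on $f$, the point $p(\varepsilon)$ is the nearest to $\sigma(\varepsilon)$. So $\sigma$ is injective, and $b(P)\le b(Q)$.

The only reduced patterns with $b=0$ are the arc and the circle. The arc has smaller $\iota$, and (M1) shows that the circle has no model in the arc. So assume that $b(P)=b(Q)>0$. Then $\sigma$ is bijective. Every line of $P$ or $Q$ has a branching end, and every non-branching end is at a hub of degree 1.

*Lines.* If both ends of $e$ are branching, then $I_e$ is the only object on its line $f$, and $\sigma$ maps the ends of $e$ to those of $f$. Hence $c(P)\le c(Q)$.

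In case of equality, these lines are matched bijectively. The remaining lines have one branching end each, so $\sigma$ matches them bijectively too. Thus each line of $Q$ carries exactly one interval $I_e$. This identifies the lines and ends of $P$ with those of $Q$.

*Pins.* If some $p(x)$ lay on a line, it would lie between the interval on that line and a hub of degree 1. This contradicts $(\dagger)$ for a hub in $N(x)$. So $p$ maps pins to pins, and $r(P)\le r(Q)$.

*Hubs and links.* Now $Z=R(Q)$, so each component of $\Omega$ contains exactly one hub. Let $g(h)$ be the hub in $C_h$. The map $g$ sends the hub of each end to the hub of the corresponding end of $Q$. So it is surjective, and $v(P)\ge v(Q)$.

In case of equality, $g$ is bijective. By (M1), $g(N(x))\subseteq N(p(x))$ for all pins $x$, so $\ell(P)\le\ell(Q)$. If these numbers also agree, the model identifies $P$ with $Q$ apart from their chords.

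*Chords.* The vertices of $Q_Z$ are now the nodes, and $\hat X=X$. A path of thick edges with no inner pin joins close nodes. So each path in (M2) uses a chord of $Q$, and $m(P)\le m(Q)$.

In case of equality, each path uses exactly one chord, and every chord is used. A thick edge on such a path has its pin at an end of the path. So the chord used for $XY$ arises from $XY$ by replacing zero, one or two of its pins by parts. Hence $\pi(P)\ge\pi(Q)$. If equality holds, nothing is replaced, and $P\cong Q$. ∎

**Proof of Theorem 1(c).** A countable graph containing an immersion of $K^{\aleph_0}$ is equivalent to $K^{\aleph_0}$. By part (a) and Lemma 5.1, every other countable infinitely edge-connected graph is equivalent to some $G_P$ with $P$ reduced. No $G_P$ is equivalent to $K^{\aleph_0}$, by part (a). If $G_P$ and $G_Q$ are equivalent and $P,Q$ are reduced, then $P\cong Q$ by part (b) and Lemma 5.2. ∎

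**Example.** Take two hubs, each with a loop, and one pin attached to both. Add $m$ chords between the two parts. These patterns are reduced, so different values of $m$ give inequivalent graphs. Adding one edge can therefore change the equivalence class, which is why chords are needed.

## 6. Proof of Corollary 3

The verification given for $G_P$ also shows that $\breve F$, $F$ and $\breve F^+$ have chordless patterns. The copies of $(0,1)$ are the lines, and the remaining vertices are the pins. The reductions of Lemma 5.1 turn these patterns into the arc, the circle and the *fork*, respectively. The fork has one line, two hubs, and two pins attached only to the first hub.

**1.** The arc has a model in every pattern: choose any interval on any line. With Theorem 1, this settles $k=1$.

Let $G$ be 2-robust with $K^{\aleph_0}\not\preceq G$, and let $Q$ be a pattern of $G$. By (P1), removing a vertex on a line leaves $|Q|$ connected. So removing a small open interval around that vertex also leaves it connected. This gives a model of the circle, and $F\preceq G$. The graph $F$ is itself 2-robust by (P1).

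A graph with a pattern is never 3-robust, since two vertices on a line separate the interval between them from the rest of the layout. So every 3-robust graph contains $K^{\aleph_0}$, which is $k$-robust for all $k$. In each case, uniqueness up to equivalence is automatic.

**2.** A reduced pattern other than the arc and the circle has a hub $h$ of degree at least 3. Place the interval of the fork near $h$, on one end at $h$. Place each of its two pins either near $h$ on a further end, or on a pin attached to $h$, using different ends or pins for the two. This is a model of the fork. So the first assertion follows from Theorem 1 and Lemma 5.1.

The fork has $b=1$, so it has no model in the arc or the circle by Lemma 5.2. The circle has no model in the arc or the fork, since their spaces contain no cycle.

**3.** There are $\aleph_0$ reduced patterns. In $\iota(P)$, the two negated coordinates are bounded in terms of earlier ones: $v\le2\max(b,1)$ and $\pi\le2m$. So the values of $\iota$ have no infinite descending sequence. Now apply Theorem 1 and Lemma 5.2.

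**4.** We use the following case of the labelled graph minor theorem of Robertson and Seymour [8].

> Let $\Gamma_1,\Gamma_2,\dots$ be finite graphs whose vertices and edges are labelled from a fixed finite set. Then there are $i<j$ and disjoint connected subgraphs $B_v\subseteq\Gamma_j$, for $v\in V(\Gamma_i)$, such that each $B_v$ contains a vertex with the label of $v$, and for each edge $uv$ of $\Gamma_i$ some $B_u$–$B_v$ edge has the label of $uv$.

If $K^{\aleph_0}\preceq G_j$ for some $j>1$, we are done. So, discarding $G_1$, assume that each $G_i$ has a pattern $P_i$. Subdivide lines by new hubs, at points that are not vertices of $G_i$, so that $|P_i|$ is a simple graph. Label its vertices "hub" or "pin" and its edges "line" or "link". Take $i<j$ as in the theorem.

For each line $e$ of $P_i$, choose $I_e$ inside the corresponding line of $P_j$, oriented accordingly. For each pin $x$, let $p(x)$ be a pin in $B_x$. Then (M1) holds, with $C_h$ the component of $\Omega$ containing $B_h$. So $P_i$ with its chords removed has a model in $P_j$.

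Deleting finitely many edges changes no relation $\sim_S$. So this chordless pattern is a pattern of $G_i-E'$, where $E'$ consists of the edges corresponding to the chords. Theorem 1(b) gives $G_i-E'\preceq G_j$. ∎

## 7. Proof of Theorem 4

For an infinite set $A=\{a_1<a_2<\dots\}$ of positive integers, put $N_0=1$ and $N_n=2^{4^{a_n}}$. Define a graph $D_A$ as follows. Its vertices are the multiples of $1/N_n$ in $[0,1]$, for all $n$. Its edges of level $n$ join consecutive multiples of $1/N_n$. This graph is outerplanar and infinitely edge-connected, and only finitely many edges pass over any vertex.

Let $C$ be a cycle of $D_A$ whose largest edge level is $n$, so $n\ge1$. Its vertices are multiples of $1/N_n$, so $|C|\le N_n+1$. A vertex of $C$ that is not a multiple of $1/N_{n-1}$ has only two incident edges of level at most $n$. So $C$ contains all level-$n$ edges between some two consecutive multiples of $1/N_{n-1}$. Thus $|C|\ge N_n/N_{n-1}\ge N_n^{3/4}$. Hence $|C|\in W(a_n)$, where
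$$W(a)=\bigl[\,2^{3\cdot4^{a-1}},\ 2^{4^a}+1\,\bigr].$$
The intervals $W(a)$, for $a\ge1$, are pairwise disjoint.

Suppose that $D_A$ and $D_B$ both contain subdivisions of an infinitely edge-connected graph $H$. We show that $A\cap B$ is infinite.

Fix distinct $u,w\in V(H)$. Consider the subdivision in $D_A$, and identify $V(H)$ with its branch vertices, say with $u<w$. It contains infinitely many edge-disjoint $u$–$w$ paths. Every vertex of $D_A$ between $u$ and $w$ lies on all but finitely many of them. Such a vertex has infinite degree in the subdivision, so it is a branch vertex.

Let $E_A$ be the finite set of edges of $H$ whose subdivided paths contain an edge passing over $u$ or $w$. The image of a $u$–$w$ path of $H-E_A$ stays in $[u,w]$. So none of its edges is subdivided.

Define $E_B$ likewise. The union $U$ of all $u$–$w$ paths in $H-E_A-E_B$ is then isomorphic to a subgraph of both $D_A$ and $D_B$.

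For any $m$, the graph $U$ contains two edge-disjoint $u$–$w$ paths that use no edge of level at most $m$ in $D_A$. Their union contains a cycle, whose length lies in $W(a_n)$ for some $n>m$. This cycle also occurs in $D_B$, so $a_n\in B$. Thus $A\cap B$ is infinite.

There is a family of $2^{\aleph_0}$ infinite sets of positive integers with pairwise finite intersections. For example, number the vertices of the infinite binary tree and take its branches. The corresponding graphs $D_A$ prove the first assertion and the lower bound.

For the upper bound, as observed in [3], every infinitely edge-connected graph has a countable infinitely edge-connected subgraph. There are only $2^{\aleph_0}$ countable graphs up to isomorphism. ∎
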